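\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemme}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{hyp}[theo]{Assumption}
\theoremstyle{remark}
\newtheorem{nb}[theo]{Remark}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\M}{\mathbf{F}_1}
\newcommand{\br}[1]{\langle #1\rangle}

\title[Steady states of a granular gas in a particle bath]
{A direct construction of steady states for inelastic hard spheres
in a particle bath}
\author{Claude}
\date{Autonomous unpublished manuscript}

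\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bisi, Carrillo and Lods that
the inelastic Boltzmann equation driven by a particle bath has a smooth
stationary solution. The evolution problem is not used. The energy
balance and one application of Tykhonov's theorem produce a stationary
measure, and Archimedes' theorem on the projections of a sphere shows
that this measure has a bounded density. An induction then places the
density in the Schwartz class.
\end{abstract}

\maketitle

\section{Introduction}

Inelastic hard spheres lose kinetic energy when they collide, so a
granular gas can remain at positive temperature only if energy is fed
into it \cite{BrPo,Vi}. One way to do this is to place the grains in a
host fluid whose velocity distribution $\M$ is prescribed. In the
spatially homogeneous case, the distribution $f(v,t)$ of the grains,
$v\in\R^3$, then obeys
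\begin{equation}\label{evol}
\partial_t f=\tau\Q(f,f)+\cL(f).
\end{equation}
Here $\tau\geq0$ is a constant, the quadratic operator $\Q$ accounts
for collisions between grains, and the linear operator $\cL$ for
collisions with the host particles.

Steady states of driven hard spheres were constructed by Gamba,
Panferov and Villani \cite{GPV} for diffusive heating, and by Mischler
and Mouhot \cite{MiMo} for the drift term arising from self-similar
cooling. For \eqref{evol} the result is due to Bisi, Carrillo and Lods
\cite[Theorems 5.1 and 6.1]{BCL}: if $\M$ is smooth and rapidly
decreasing, then for every $\tau\geq0$ the equation
\begin{equation}\label{stat}
\tau\Q(F,F)+\cL(F)=0
\end{equation}
has a nonnegative solution $F\in L^1_2\cap L^p$, $1<p<\infty$, of unit
mass and positive temperature, and it has a $C^\infty$ solution. Later
studies of uniqueness and stability \cite{BiCaLo,CaLo,Sa} take
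existence from \cite{BCL}, and we know of no other proof in this
generality. A contraction argument is available for a related elastic
model with space dependence, when collisions within the gas are
sufficiently weak \cite{EvPi}.

The proof in \cite{BCL} looks for a fixed point of the flow of
\eqref{evol}. It needs a Cauchy theory with a stability estimate,
Povzner inequalities for unequal masses, and $L^p$ bounds that are
uniform in time and rest on a version of Lions' smoothing theorem.
Smoothness is then deduced from the propagation of Sobolev norms and
the decay of singularities. The stationary measures constructed for
shear flows in \cite{JNV,MNV} are also fixed points of a flow.

The aim of this paper is to prove the theorem without any of these
tools. We rely on two observations. First, suppose that we take as
unknown the \textit{\textbf{weighted distribution}}
$(1+|v|^2)^{1/2}f$ and make the equation homogeneous. Then a single
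explicit Euler step preserves positivity, although the collision rate
is unbounded, and the energy balance alone gives it a compact convex
invariant set of measures. No truncation or passage to the limit is
involved. Second, the \textit{\textbf{one-dimensional marginals}} of
the gain term are bounded in terms of the masses of its arguments, and
the gain term itself is bounded in terms of their marginals. Using the
stationary equation twice therefore shows that every stationary
measure lies in $L^\infty$.

Several of the ingredients have a history. Prescribing a weighted mass
in a stationary Boltzmann problem is a device of Arkeryd and Nouri
\cite{ArNo}, and our Euler step is a nonlinear version of the usual
passage from a Markov jump process to a discrete chain. Deriving
pointwise bounds from integrals over planes and from Newtonian
potentials is Carleman's method for elastic collisions \cite{Ca}; see
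also \cite{Ar} and, for pointwise bounds on the cooling inelastic gas,
\cite{AJL}. The improved integrability of iterated gain terms is
exploited in \cite{Ab} and, for measure solutions, in \cite{LuMo}. Our
contribution is the combination of the fixed point map with a short
form of Carleman's argument that applies to measures and to all masses
and restitution coefficients.

Section 2 writes $\Q$ and $\cL$ as members of one family of operators
and states the fixed point theorem, which is the only result we quote
apart from textbook analysis. Section 3 treats the gain term and
Section 4 the invariant set. The main theorem follows in Section 5.
In Section 6 we show that every stationary state with finite third
moment is a Schwartz function. We do not discuss uniqueness, nor do we
recover the results of \cite{BCL} on time-dependent solutions.

\section{Preliminaries}

We write $\br{v}=(1+|v|^2)^{1/2}$, so that $|v-w|\leq\br v\br w$. For a
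nonnegative Borel measure $f$ on $\R^3$ we set
\[
M_k(f)=\int\br v^k f(\dd v),\qquad
\cM_k=\{f\geq0:\ M_k(f)<\infty\},
\]
and we identify an absolutely continuous measure with its density. The
spaces $L^1_\eta$ and $H^k_\eta$ are defined by the norms
$\|\br\cdot^\eta f\|_{L^1}$ and
$(\sum_{|\alpha|\leq k}\|\br\cdot^\eta\partial^\alpha f\|_{L^2}^2)^{1/2}$,
and
\[
\cH^k=\bigcap_{\eta\geq0}H^k_\eta,\qquad k=0,1,2,\dots
\]
Then $\cH^0\subset L^1_\eta$ for all $\eta$ by the Cauchy--Schwarz
inequality, and $\bigcap_k\cH^k$ is the Schwartz class by Sobolev
embedding.

On the sphere $\Sp$, both $\dd\sigma$ and $\dd n$ denote the uniform
\emph{probability} measure. Archimedes' theorem states that
\begin{equation}\label{arch}
\int_{\Sp}\varphi(\sigma\cdot n)\,\dd\sigma
=\frac12\int_{-1}^1\varphi(t)\,\dd t,\qquad n\in\Sp .
\end{equation}

\subsection{The collision operators}

For a parameter $a\in(0,1)$, put
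\begin{equation}\label{vprime}
q=v-w,\qquad v'=v+a(|q|\sigma-q).
\end{equation}
For $f,g\in\cM_1$, the gain term is the finite measure given by
\begin{equation}\label{gain}
\int\psi\,\dd\Q_a^+(f,g)
=\iint|q|\int_{\Sp}\psi(v')\,\dd\sigma\,f(\dd v)\,g(\dd w)
\end{equation}
for Borel functions $\psi\geq0$, and the full operator is
\[
\Q_a(f,g)=\Q_a^+(f,g)-(|\cdot|*g)\,f .
\]
It has total mass zero. Since $|v'|\leq3|v|+2|w|$, its gain and loss
terms belong to $\cM_2$ when $f,g\in\cM_3$. Test functions of quadratic
growth are then allowed.

Let $\epsilon\in(0,1]$ be the restitution coefficient between two
grains, and $e\in(0,1]$ the one between a grain and a host particle.
Let $m_1>0$ be the mass of a host particle relative to that of a grain,
and $\lambda>0$ the mean free path. The operators of
\cite[Section 2.1]{BCL}, taken in their weak form, are
\begin{equation}\label{ops}
\Q=\Q_b,\quad b=\frac{1+\epsilon}{4},\qquad\quad
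\cL(f)=\frac1\lambda\Q_\kappa(f,\M),\quad
\kappa=\frac{m_1}{1+m_1}\,\frac{1+e}{2}.
\end{equation}
We shall use only that $0<b\leq1/2$ and $0<\kappa<1$.

\begin{hyp}\label{hypF1}
The host distribution $\M$ is a probability density that belongs to
$H^k_\eta$ for all $k$ and $\eta$.
\end{hyp}

This is Assumption 2.1 of \cite{BCL}; the positive temperature and
finite entropy also required there follow from it. By the triangle
inequality, the collision frequency of the bath is bounded below:
\begin{equation}\label{nu}
\nu(v):=\frac1\lambda\int|v-w|\,\M(\dd w)\ \geq\
\nu_0:=\frac1{2\lambda}\iint|w-z|\,\M(\dd w)\,\M(\dd z)>0 .
\end{equation}

We need two classical identities. For $a=b$ let $w'=v+w-v'$. The
substitution $(v,w,\sigma)\mapsto(w,v,-\sigma)$ exchanges $v'$ and
$w'$, so
\begin{multline}\label{sym}
\int\psi\,\dd\Q(f,f)\\
=\frac12\iint|q|\int_{\Sp}
\big(\psi(v')+\psi(w')-\psi(v)-\psi(w)\big)\,\dd\sigma\,f(\dd v)f(\dd w).
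\end{multline}
The vector $v'-w'=(1-2b)q+2b|q|\sigma$ has length at most $|q|$, and
$v'+w'=v+w$. Hence
\begin{equation}\label{diss}
|v'|^2+|w'|^2\leq|v|^2+|w|^2 .
\end{equation}
The second identity, valid for every $a$, uses the direction of impact
$n$ as parameter:
\begin{equation}\label{nrep}
|q|\int_{\Sp}\psi(v')\,\dd\sigma
=2\int_{\Sp}|q\cdot n|\,\psi\big(v-2a(q\cdot n)n\big)\,\dd n .
\end{equation}
To check it for $q\neq0$, let $\hat q=q/|q|$ and
$\sigma=\hat q-2(\hat q\cdot n)n$. Under the probability measure
$2|\hat q\cdot n|\,\dd n$, the variable $(\hat q\cdot n)^2$ is uniform
on $[0,1]$ by \eqref{arch}. Thus $\sigma\cdot\hat q$ is uniform on
$[-1,1]$, and by symmetry about $\hat q$ the vector $\sigma$ is uniform
on $\Sp$.

\subsection{Stationary measures: main tool and strategy}

A \textit{\textbf{stationary measure}} is a probability measure
$F\in\cM_1$ that satisfies \eqref{stat}, that is,
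\begin{equation}\label{balance}
\big(\tau|\cdot|*F+\nu\big)F
=\tau\Q_b^+(F,F)+\lambda^{-1}\Q_\kappa^+(F,\M).
\end{equation}
We shall first find such a measure and then read its regularity from
\eqref{balance}. Weak convergence of measures is always tested against
bounded continuous functions.

\begin{lemme}[\textit{\textbf{Fixed point theorem}}]\label{fix}
Let $E\geq1$ and let $\cZ$ be the set of probability measures $\mu$ on
$\R^3$ with $M_2(\mu)\leq E$. Every weakly sequentially continuous map
$T:\cZ\to\cZ$ has a fixed point.
\end{lemme}

\begin{proof}
The set $\cZ$ is convex and contains $\delta_0$. It is tight, and it is
weakly closed because $M_2$ is lower semicontinuous. By Prokhorov's
theorem \cite{Bi} it is compact and metrizable in the weak topology.
Tykhonov's theorem \cite{Ty} now applies: a continuous self-map of a
nonempty compact convex subset of a Hausdorff locally convex space has
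a fixed point.
\end{proof}

\section{Regularizing properties of the gain operators}

For a finite measure $f\geq0$, let $[f]$ be the smallest constant such
that
\[
\int\varphi(v\cdot n)\,f(\dd v)\leq[f]\int_\R\varphi(t)\,\dd t
\]
for all $n\in\Sp$ and all Borel $\varphi\geq0$, with $[f]=\infty$ if
there is none. In other words, $[f]$ is the best common bound for the
densities of the one-dimensional marginals of $f$. It is monotone,
subadditive and positively homogeneous in $f$. Moreover $[\M]<\infty$,
since $\M\leq C\br\cdot^{-3}$ and the integrals of $\br\cdot^{-3}$ over
planes are bounded.

The next result is our form of Carleman's estimates \cite{Ca}.

\begin{propo}[\textit{\textbf{From measures to bounded densities}}]
\label{bounded}
Let $a\in(0,1)$ and let $f,g\in\cM_1$ be probability measures. Then
\begin{equation}\label{marg}
[\Q_a^+(f,g)]\leq\frac1{2a}.
\end{equation}
If $[f]$ and $[g]$ are finite, then $\Q_a^+(f,g)$ has a density, and
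\begin{equation}\label{sup}
\|\Q_a^+(f,g)\|_{L^\infty}\leq\frac{[f]\,[g]}{2\pi a^2}.
\end{equation}
\end{propo}

\begin{proof}
The velocity $v'$ is uniformly distributed on a sphere of radius
$a|q|$. By \eqref{arch}, $v'\cdot n$ is uniform on an interval of
length $2a|q|$. This length cancels the collision rate:
\[
|q|\int_{\Sp}\varphi(v'\cdot n)\,\dd\sigma
\leq\frac1{2a}\int_\R\varphi(t)\,\dd t .
\]
Integration against $f(\dd v)g(\dd w)$ gives \eqref{marg}.

Now let $\psi\geq0$ be a Borel function. For fixed $v$ and $n$, the
integrand on the right of \eqref{nrep} depends on $w$ only through
$t=w\cdot n$. We integrate first in $w$, use the definition of $[g]$,
and substitute $r=2a(t-v\cdot n)$. In polar coordinates $x=v+rn$ this
gives
\begin{equation}\label{carl}
\begin{split}
\int\psi\,\dd\Q_a^+(f,g)
&\leq\frac{[g]}{2a^2}\int\!\!\int_{\Sp}\int_\R
|r|\,\psi(v+rn)\,\dd r\,\dd n\,f(\dd v)\\
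&=\frac{[g]}{4\pi a^2}\int\psi(x)\int\frac{f(\dd v)}{|x-v|}\,\dd x .
\end{split}
\end{equation}
To bound the inner integral we average over the slabs of width
$2\delta$ centred at $x$. By \eqref{arch} again,
\[
\int\min\Big(\frac1\delta,\frac1{|x-v|}\Big)f(\dd v)
=\frac1\delta\int_{\Sp}
f\big(\{v:|(v-x)\cdot n|\leq\delta\}\big)\,\dd n\leq2[f].
\]
Letting $\delta\downarrow0$, we get $\int|x-v|^{-1}f(\dd v)\leq2[f]$
for every $x$. Since $\psi$ is arbitrary, \eqref{carl} yields both
absolute continuity and \eqref{sup}.
\end{proof}

The second result of this section is needed only for smoothness, in
Section 6. The gain of a derivative was discovered by Lions \cite{Li}.
Proofs by Fourier transform were given in \cite{BoDe,Lu} and carried
over to inelastic collisions in \cite{MiMo,BCL}. We do not need to
track the weights, which allows a very short argument. We extend
\eqref{gain} to signed $f,g\in L^1_1$ by bilinearity. The total
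variation of $\Q_a^+(f,g)$ is then at most
$\|f\|_{L^1_1}\|g\|_{L^1_1}$.

\begin{propo}[\textit{\textbf{Gain of one derivative}}]\label{deriv}
If $a\in(0,1)$ and $f,g\in\cH^k$, then $\Q_a^+(f,g)\in\cH^{k+1}$.
\end{propo}

\begin{proof}
Let $k=0$ and put $u_q(v)=f(v)g(v-q)$. Taking
$\psi(v)=\mathrm{e}^{-i\xi\cdot v}$ in \eqref{gain} and using
\eqref{arch}, we find
\[
\widehat{\Q_a^+(f,g)}(\xi)
=\int\mathrm{e}^{ia\xi\cdot q}\,
\frac{\sin(a|q||\xi|)}{a|\xi|}\,\widehat{u_q}(\xi)\,\dd q .
\]
The fraction has modulus at most $(|q|+1/a)/\br\xi$. By Minkowski's
inequality and Plancherel's theorem,
\[
\|\Q_a^+(f,g)\|_{H^1}\leq\int\Big(|q|+\frac1a\Big)\|u_q\|_{L^2}\,\dd q .
\]
Suppose first that $f$ and $g$ vanish for $|v|>R$, where $R\geq1$. Then
$u_q=0$ for $|q|>2R$, and $\Q_a^+(f,g)$ vanishes for $|v|>5R$. Since
$\int\|u_q\|_{L^2}^2\,\dd q=\|f\|_{L^2}^2\|g\|_{L^2}^2$, the
Cauchy--Schwarz inequality gives
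\[
\|\Q_a^+(f,g)\|_{H^1_\eta}
\leq C_{a,\eta}\,R^{\eta+5/2}\,\|f\|_{L^2}\|g\|_{L^2}.
\]
For general $f,g\in\cH^0$, let $f_j,g_j$ be their restrictions to the
shell $j-1\leq|v|<j$. The $L^2$ norms of these pieces decay faster than
any power of $j$. The last estimate with $R=j+l$ then shows that the
series $\Q_a^+(f,g)=\sum_{j,l\geq1}\Q_a^+(f_j,g_l)$, which converges in
total variation, converges absolutely in every $H^1_\eta$. This proves
the case $k=0$.

The operator $\Q_a^+$ commutes with simultaneous translation of its
arguments, and the difference quotients of a function in $\cH^1$
converge in $L^1_1$. Hence
\[
\partial_j\Q_a^+(f,g)=\Q_a^+(\partial_jf,g)+\Q_a^+(f,\partial_jg),
\qquad f,g\in\cH^1,
\]
and the general case follows by induction on $k$.
\end{proof}

\section{Energy estimate and invariant set}

\subsection{Balance of energy}

A grain that hits a host particle at rest loses on average the fraction
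$\theta:=2\kappa(1-\kappa)>0$ of its energy. This leads to the
following variant of the computation in \cite[Section 4.1]{BCL}.

\begin{lemme}[\textit{\textbf{Energy estimate}}]\label{energy}
There are constants $\gamma>0$ and $E\geq1$ such that, for all
$f\in\cM_3$,
\[
\int\br v^2\,\dd\Q(f,f)\leq0,\qquad
\int\br v^2\,\dd\cL(f)\leq\gamma\big(E\,M_0(f)-M_3(f)\big).
\]
\end{lemme}

\begin{proof}
The first inequality follows from \eqref{sym} and \eqref{diss}. For the
second, \eqref{vprime} with $a=\kappa$ gives
\[
\int_{\Sp}\big(|v'|^2-|v|^2\big)\,\dd\sigma
=2\kappa^2|q|^2-2\kappa\,q\cdot v=-\theta|q|^2-2\kappa\,q\cdot w .
\]
By Young's inequality,
$2\kappa|q|^2|w|\leq\frac\theta2|q|^3+C_\kappa|w|^3$. Also
$\br v^3\leq(|q|+\br w)^3\leq4|q|^3+4\br w^3$. Therefore
\[
|q|\int_{\Sp}\big(|v'|^2-|v|^2\big)\,\dd\sigma
\leq-\frac\theta8\br v^3+\Big(C_\kappa+\frac\theta2\Big)\br w^3 .
\]
Integrate against $\lambda^{-1}f(\dd v)\M(\dd w)$, and take
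$\gamma=\theta/(8\lambda)$ and $E$ large enough.
\end{proof}

\subsection{A weighted Euler step}

Let $\cZ$ be the set of Lemma \ref{fix}, with $E$ given by Lemma
\ref{energy}. To $\mu\in\cZ$ we associate
\[
f=\br v^{-1}\mu,\qquad\varrho=M_0(f).
\]
Then $0<\varrho\leq1$, $M_1(f)=1$ and $M_3(f)=M_2(\mu)$. Define
\begin{equation}\label{T}
T\mu=\mu+h\big(\tau\Q(f,f)+\varrho\,\cL(f)\big),\qquad
h=\frac1{\tau+\lambda^{-1}M_1(\M)+\gamma}.
\end{equation}
The weight $\br v$ absorbs the growth of the collision rate. The factor
$\varrho$ makes both collision terms quadratic in $f$, so that the mass
can be normalized afterwards without changing $\tau$.

\begin{propo}[\textit{\textbf{Invariance and continuity}}]\label{inv}
The map $T$ sends $\cZ$ into $\cZ$ and is weakly sequentially
continuous.
\end{propo}

\begin{proof}
The collision terms have mass zero, so $T\mu$ has mass one. Since
$|v-w|\leq\br v\br w$, the loss terms in \eqref{T} add up to
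\[
h\big(\tau|\cdot|*f+\varrho\,\nu\big)f
\leq h\big(\tau+\lambda^{-1}M_1(\M)\big)\br v f\leq\mu .
\]
Hence $T\mu\geq0$. Lemma \ref{energy}, together with $M_0(f)\leq1$ and
$h\gamma\varrho\leq1$, gives
\[
M_2(T\mu)\leq(1-h\gamma\varrho)M_2(\mu)+h\gamma\varrho\,E\leq E .
\]
Thus $T\mu\in\cZ$. Next, if $\psi$ is bounded and continuous, so is
\[
K_a(v,w)=\frac{|v-w|}{\br v\br w}
\int_{\Sp}\big(\psi(v')-\psi(v)\big)\,\dd\sigma .
\]
With the fixed finite measure $\mu_1=\br\cdot\M$, we have
\[
\int\psi\,\dd(T\mu)=\int\psi\,\dd\mu
+h\tau\int K_b\,\dd(\mu\otimes\mu)
+\frac h\lambda\Big(\int\br v^{-1}\dd\mu\Big)
\int K_\kappa\,\dd(\mu\otimes\mu_1).
\]
Every term is continuous in $\mu$, because weak convergence passes to
product measures.
\end{proof}

\section{Existence of a bounded stationary state}

We can now prove \cite[Theorem 5.1]{BCL}, with the endpoint $p=\infty$
included.

\begin{theo}[\textit{\textbf{Bounded stationary solutions}}]\label{main}
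Let $\M$ satisfy Assumption \ref{hypF1} and let $\tau\geq0$. Then
\eqref{stat} has a nonnegative solution $F\in L^1_3\cap L^\infty$ of
unit mass and positive temperature. In particular $F\in L^1_2\cap L^p$
for all $p\in(1,\infty)$. Moreover, every stationary measure has a
bounded density.
\end{theo}

\begin{proof}
By Proposition \ref{inv} and Lemma \ref{fix}, the map $T$ has a fixed
point $\mu\in\cZ$. The associated $f$ satisfies
$\tau\Q(f,f)+\varrho\cL(f)=0$. Dividing by $\varrho^2$, we see that
$F=f/\varrho\in\cM_3$ is a stationary measure.

For any stationary measure $F$, \eqref{nu} and \eqref{balance} give
\[
\nu_0F\leq\tau\Q_b^+(F,F)+\lambda^{-1}\Q_\kappa^+(F,\M).
\]
We use this inequality twice. With \eqref{marg} it yields
\[
[F]\leq\frac1{2\nu_0}\Big(\frac\tau b+\frac1{\lambda\kappa}\Big)<\infty .
\]
With \eqref{sup} it then shows that $F$ has a density, and that
\[
\|F\|_{L^\infty}\leq\frac{[F]}{2\pi\nu_0}
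\Big(\frac{\tau[F]}{b^2}+\frac{[\M]}{\lambda\kappa^2}\Big)<\infty .
\]
All terms of \eqref{balance} are thus integrable functions, and
\eqref{stat} holds almost everywhere. Finally, the temperature
$\frac13\int|v-\mathbf u|^2F\,\dd v$, where $\mathbf u=\int vF\,\dd v$,
is positive because $F$ is not a Dirac mass.
\end{proof}

\begin{nb}
The proof uses only that $\M$ is a probability measure with
$M_3(\M)<\infty$ and $[\M]<\infty$; the latter excludes a Dirac mass,
so that $\nu_0>0$. Theorem \ref{main} therefore also holds for some
singular baths, such as the uniform distribution on a sphere.
\end{nb}

\section{Smoothness of the steady states}

The last result applies in particular to the solution just constructed,
and so contains \cite[Theorem 6.1]{BCL}.

\begin{theo}[\textit{\textbf{Schwartz regularity}}]\label{smooth}
Under Assumption \ref{hypF1}, every stationary measure $F\in\cM_3$ has
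a density in the Schwartz class.
\end{theo}

To apply Proposition \ref{deriv} we need all moments of $F$. We obtain
them by a crude form of Povzner's argument \cite{Po} with truncated
weights (compare \cite{MiWe}). The bath supplies the damping, so
\eqref{diss} is all we need to know about collisions between grains.

\begin{lemme}[\textit{\textbf{Finiteness of moments}}]\label{moments}
A stationary measure $F\in\cM_3$ belongs to $\cM_k$ for every $k$.
\end{lemme}

\begin{proof}
Assume that $F\in\cM_k$ for some integer $k\geq3$. For $R\geq1$ let
$\Psi(r)=r^2\min(r,R)^{k-2}$. The function $\psi(v)=\Psi(|v|)$ has
quadratic growth, so it may be used as a test function in \eqref{stat}.
Below, $C$ denotes constants independent of $R$. The ratio
$\Psi(r)/r^2$ is nondecreasing, and
\begin{equation}\label{Psi}
\Psi(r+s)\leq\Psi(r)+\Psi(s)+C\br r^{k-1}\br s^{k-1},\qquad r,s\geq0 .
\end{equation}
Indeed, $\Psi'(r)\leq kr^{k-1}$ for $r\neq R$, so that
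$\Psi(r+s)-\Psi(r)\leq k(2r)^{k-1}s$ when $s\leq r$; the other case is
symmetric.

For a collision between grains, \eqref{diss} and the monotonicity of
$\Psi(r)/r^2$ give $\psi(v')+\psi(w')\leq\Psi(|v|+|w|)$. By \eqref{sym}
and \eqref{Psi},
\begin{equation}\label{momQ}
\int\psi\,\dd\Q(F,F)\leq C\,M_k(F)^2 .
\end{equation}

For a collision with the bath, let $v_0=(1-\kappa)v+\kappa|v|\sigma$ be
the value of $v'$ when $w=0$. Then
\[
|v'-v_0|\leq2|w|,\qquad|v_0|\leq|v|,\qquad
\int_{\Sp}|v_0|^2\,\dd\sigma=(1-\theta)|v|^2 .
\]
By the monotonicity of $\Psi(r)/r^2$, the last two relations imply
$\int_{\Sp}\psi(v_0)\,\dd\sigma\leq(1-\theta)\psi(v)$. Applying
\eqref{Psi} with $r=|v_0|$ and $s=2|w|$, we obtain
\[
\int_{\Sp}\big(\psi(v')-\psi(v)\big)\,\dd\sigma
\leq-\theta\,\psi(v)+C\br v^{k-1}\br w^{k},
\]
and therefore
\begin{equation}\label{momL}
\int\psi\,\dd\cL(F)
\leq-\theta\int\nu\,\psi\,\dd F+C\,M_k(F)\,M_{k+1}(\M).
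\end{equation}

By \eqref{stat}, \eqref{momQ} and \eqref{momL}, the integral
$\int\nu\psi\,\dd F$ is bounded independently of $R$. Monotone
convergence gives $\int\nu(v)|v|^kF(\dd v)<\infty$. Since
$\lambda\nu(v)\geq|v|-M_1(\M)$, we conclude that $F\in\cM_{k+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{smooth}]
By Theorem \ref{main} and Lemma \ref{moments}, $F$ is bounded and has
moments of all orders, so $F\in\cH^0$. Suppose that $F\in\cH^k$. By
Proposition \ref{deriv}, the right-hand side of \eqref{balance} lies in
$\cH^{k+1}$. The left-hand side is $\Sigma F$, where
\[
\Sigma=|\cdot|*G\geq\nu_0,\qquad G=\tau F+\lambda^{-1}\M\in\cH^k .
\]
For $|\alpha|\leq k$, the derivative
$\partial^\alpha\partial_j\Sigma=(v_j/|v|)*\partial^\alpha G$ is the
convolution of a bounded function with an integrable one, so it is
bounded and continuous. Hence $1/\Sigma$ and its derivatives up to
order $k+1$ are bounded and continuous. Dividing \eqref{balance} by
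$\Sigma$ gives $F\in\cH^{k+1}$. By induction $F$ belongs to
$\bigcap_k\cH^k$, which is the Schwartz class.
\end{proof}

\end{document}
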